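\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\newcommand{\implication}[1]{\medskip\noindent\textbf{#1}}

\title[The complex Plateau problem by conservation of area]
{The complex Plateau problem in K\"ahler products, by conservation of area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Sarkis's theorem on the boundary problem in
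$U\times Y$, where $U$ is a connected complex manifold and $Y$ is a
disk-convex K\"ahler manifold. We replace the K\"ahler form by a closed
semipositive form that vanishes near a fibre of the prescribed boundary.
The resulting area is constant in holomorphic families, and the theorem
follows by connectedness. The proof also shows that the exceptional set
lies in countably many local complex hypersurfaces.

\medskip\noindent\textsc{R\'esum\'e.}
Nous simplifions la preuve du th\'eor\`eme de Sarkis sur le probl\`eme du
bord dans $U\times Y$. Une forme ferm\'ee semi-positive, nulle pr\`es
d'une fibre du bord, d\'efinit une aire constante dans les familles
holomorphes; on conclut par connexit\'e.
\end{abstract}

\maketitle

\section{Introduction.}

A real cycle in a complex manifold may or may not bound a holomorphic
chain. Deciding whether it does is the complex Plateau problem, also
called the boundary problem.

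In $\C^N$ the answer is known. For closed curves the criterion is the
vanishing of the moments \cite{We,St,Al,La}, and in higher dimension it is
maximal complexity \cite{HL1}. Dinh \cite{D1} established both criteria
for rectifiable cycles whose supports have tangent planes almost
everywhere.

In projective space there are further obstructions. Harvey and Lawson
\cite{HL2} treated the complement of a linear subspace. Dolbeault and
Henkin \cite{DH}, and then Dinh \cite{D2}, reduced the general question to
sufficiently many one-dimensional sections of the cycle. Sarkis \cite{S}
carried this reduction over to a product $U\times Y$ with $Y$ K\"ahler and
disk-convex. His main theorem says that if the slices over a generic subset
of $U$ bound, then the cycle bounds locally over the complement of a small
closed set. From it he derived the projective results, extension theorems
of Hartogs type, and an embedding criterion for CR structures.

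The purpose of this article is to simplify the proof of that theorem. The
original argument sorts the bounding curves by mass and by area of support,
and studies their limits to find a common Stein neighbourhood. It then
estimates the variation of both areas along real lines and runs a descent
on a sequence of generic sets. We use three observations instead.
\begin{enumerate}
\item Countably many Stein open sets suffice. Hence, outside one countable
union of local hypersurfaces of $U$, every bounding curve free of compact
curves extends to a local solution.
\item There is a closed semipositive form on $Y$ that vanishes near a given
fibre of the cycle. The area it defines is constant along local solutions.
\item The set of slices that bound with area at most $c$ is therefore open
off those hypersurfaces. It is also closed, and hypersurfaces do not
disconnect.
\end{enumerate}
We obtain a little more than is stated in \cite{S}: \emph{every} slice
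bounds, and the exceptional set has real codimension at least two.

The use of Stein neighbourhoods and of holomorphic moments comes from Dinh
and Sarkis, and the subtraction of compact curves from Sarkis. Closed
positive forms vanishing on a compact set were introduced by Duval and
Sibony \cite{DS} in the study of rational convexity; see also Guedj
\cite{G}.

Section~3 contains the whole argument that replaces \cite[\S3.1]{S}.
Section~2 is about Stein manifolds. Its two propositions correspond to
Propositions~2.2 and~2.8 of \cite{S}, for which that paper refers to Dinh's
methods. We prove them so as to use no result of \cite{S}. A reader who
accepts Propositions~\ref{param} and~\ref{stein} needs only Section~3.
Statements of \cite{S} are numbered as in the arXiv version.

\section{Notation and preliminary results.}

\subsection{Chains and slices.}

Manifolds are second countable. Length and area mean the Hausdorff measures
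$\HH^1$ and $\HH^2$. A \emph{curve} is an analytic set of pure dimension
one; it may be empty, unless we call it a compact curve. A closed set is
\emph{of class $A_m$} if it is locally $(\HH^m,m)$-rectifiable and its
tangent cone is an $m$-plane at $\HH^m$-almost every point.

A holomorphic chain $T=\sum m_j[V_j]$ splits as $T^+-T^-$ according to the
signs of the integers $m_j$, and we put $|T|=T^++T^-$. A chain defined off
a closed set, with locally finite mass near that set, is regarded as a
current on the whole manifold. Boundaries are defined by
$\pair{\partial T}{\eta}=\pair{T}{d\eta}$.

\begin{theo}[Harvey--Shiffman, Bishop; see \cite{HS,Ch}]\label{HS}
A closed locally rectifiable current of bidimension $(1,1)$ whose support
is $\HH^3$-null is a holomorphic chain. A sequence of positive holomorphic
chains with locally bounded masses has a subsequence converging to a
positive holomorphic chain.
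\end{theo}

\begin{theo}[Dinh {\cite[Th\'eor\`eme 3.1, $p=1$]{D1}}]\label{dinh}
Let $\beta$ be a closed rectifiable $1$-current in $\C^N$ with compact
support of class $A_1$. If $\beta$ annihilates all holomorphic $1$-forms,
then $\beta=\partial S$ for a holomorphic $1$-chain $S$ of
$\C^N\setminus\supp\beta$ with finite mass and bounded support.
\end{theo}

By embedding and the maximum principle, this holds in any Stein manifold,
with $S$ of compact support. The chain $S$ is unique by Theorem~\ref{HS},
since a Stein manifold contains no compact curve.

Throughout, $U$ is a connected complex manifold of dimension $n\ge1$, $Y$
is a complex manifold, and $\pi:U\times Y\to U$ is the projection. We fix a
closed locally rectifiable current $\Gamma$ of dimension $2n+1$ in
$U\times Y$. It is \emph{maximally complex}: it vanishes on forms of type
$(r,s)$ unless $|r-s|=1$. Its support $M$ is of class $A_{2n+1}$, and
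$\pi|_M$ is proper. Let $M_z\subset Y$ be the fibre of $M$ over $z$. Let
$\Gamma_z$ be the slice of $\Gamma$, defined by averaging over small balls
centred at $z$ \cite[4.3]{Fe}. We assume:
\begin{itemize}
\item[(H)] For every $z\in U$, the slice $\Gamma_z$ exists and is a closed
rectifiable current with support of class $A_1$, and $M_z$ has zero area.
\end{itemize}
The condition on $M_z$ is weaker than the one used in \cite{S}; see
\S\ref{example}.

A \emph{filling at $z$} is a holomorphic $1$-chain $S$ of $Y\setminus M_z$,
with finite mass and compact support in $Y$, such that
$\partial S=\Gamma_z$. A \emph{solution over} an open set $O\subset U$ is a
holomorphic $(n+1)$-chain $T$ of $(O\times Y)\setminus M$, with locally
finite mass in $O\times Y$ and support proper over $O$, such that
$\partial T=\Gamma$ there. These are the finiteness conventions under which
\cite{S} works.

We use three standard facts of geometric measure theory
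\cite[Appendix]{Ch}, \cite{Fe}.
\begin{itemize}
\item[(a)] Let $x\notin E\subset\C^N$. Almost every complex hyperplane
through $x$ misses $E$ if $\HH^2(E)=0$, and meets $E$ in a set of zero
length if $\HH^3(E)=0$.
\item[(b)] A compact set of zero area has topological dimension at most
one, hence no \v Cech cohomology in degrees $\ge2$.
\item[(c)] Let $E$ be of class $A_m$ and let $q$ be a smooth map to $\R^m$.
By the area formula, for almost every $y$ and every $x\in E\cap q^{-1}(y)$,
there is $c>0$ with $|q(x')-y|\ge c|x'-x|$ for $x'\in E$ near $x$. In
particular $E\cap q^{-1}(y)$ is discrete.
\end{itemize}

Call $\xi\in\partial D$ a \emph{tip} of a plane domain $D$ if $D$ contains
an open isosceles triangle with apex $\xi$ and horizontal axis. Suppose
that $E$ is compact, $f$ is smooth and complex valued, and the inequality
in (c) holds for $q=\im f$ on the level $t$. Then $f(E)$ meets the line
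$\im\zeta=t$ in finitely many points. Each of them is a tip of the
components of $\C\setminus f(E)$ lying immediately to its left and right.

\begin{lemm}\label{tips}
Let $V$ be a set of tips of $D$ that does not have zero length.
\begin{itemize}
\item[(i)] A bounded holomorphic function on $D$ that tends to $0$ along
the axis at each point of $V$ vanishes identically.
\item[(ii)] A subharmonic function on $D$ that is bounded above and tends
to $-\infty$ at each point of $V$ is identically $-\infty$.
\end{itemize}
\end{lemm}

\begin{proof}
After a countable splitting of $V$, we may assume that the triangles are
translates of one another and that $V$ is very small compared with them.
Their union is star-shaped with respect to a disc. It is thus a Lipschitz
Jordan domain, and its boundary contains $V$. On such a domain harmonic
measure is equivalent to length, and a nonzero bounded holomorphic function
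has nonzero nontangential limits almost everywhere (F.~and M.~Riesz,
Privalov; see \cite[Ch.~6]{Po}). This gives (i), and (ii) follows from the
two-constants theorem.
\end{proof}

\subsection{The boundary problem with a Stein fibre.}

\begin{prop}\label{param}
Let $B\subset U$ be a coordinate ball and let $W\subset Y$ be a Stein open
set containing $M_z$ for all $z\in B$.
\begin{itemize}
\item[(i)] For each holomorphic $1$-form $\psi$ on $W$, the \emph{moment}
$z\mapsto\pair{\Gamma_z}{\psi}$ is holomorphic on $B$. It vanishes wherever
there is a filling supported in $W$.
\item[(ii)] If all moments vanish identically, there is a solution $T$ over
$B$ whose fibres off $M$ are curves. For every $z\in B$, the intersection
$T_z$ of $T$ with $\{z\}\times Y$ is the unique filling at $z$ supported
in $W$.
\end{itemize}
\end{prop}

Step~1 below follows Harvey and Lawson \cite{HL1}. Step~3 is a version of
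the sheet counting of Alexander, Lawrence and Dinh \cite{Al,La,D1}.

\begin{proof}
(i) For a test form $\alpha$ of type $(n,n-1)$ on $B$ we have
\[
\pair{\Gamma}{\pi^*\bar\partial\alpha\wedge\psi}
=\pair{\Gamma}{\pi^*\alpha\wedge d\psi}=0,
\]
since $\Gamma$ is closed and the last form has type $(n+2,n-1)$. So
$\pi_*(\Gamma\wedge\psi)$ is a holomorphic function. By the definition of
slices, its value at $z$ is $\pair{\Gamma_z}{\psi}$. This only requires
$\psi$ to be holomorphic near the fibres concerned. If
$\Gamma_z=\partial S$ in $W$, then
$\pair{\Gamma_z}{\psi}=\pair{S}{d\psi}=0$ by type.

(ii) Embed $W$ in $\C^N$, and write $M$ for its part over $B$.
Theorem~\ref{dinh} gives a filling $S_z$ in $W$ for each $z\in B$. It lies
in the convex hull of $M_z$, so the $S_z$ are locally uniformly bounded.

\step{Step 1. The $S_z$ form a chain off $M$.}
Let $(z_0,w_0)\notin M$. By (a), choose a linear form $\ell$ with
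$\ell(w_0)\notin\ell(M_{z_0})$. Choose a small polydisc $D$ about
$(z_0,\ell(w_0))$ that misses $(\pi,\ell)(M)$. For $y=(z,\zeta)\in D$, the
intersection of $S_z$ with $\{\ell=\zeta\}$ is a finite cycle
$\sigma_y=\sum m_j\delta_{x_j}$. For a polynomial $g$, the residue formula
gives
\[
\sigma_y(g)=\frac1{2\pi i}
\Big\langle\Gamma_z,\frac{g\,d\ell}{\ell-\zeta}\Big\rangle ,
\]
which is holomorphic in $y$ by (i).

The number of points of $\sigma_y$ is the rank of the bilinear form
$(g,g')\mapsto\sigma_y(gg')$. By Baire's theorem this rank has a maximum
$k$, attained off a proper analytic subset of $D$. Near a point of rank
$k$, choose a linear form $h$ separating the $x_j$, and put
$H_g=(\sigma_y(gh^{r+s}))_{0\le r,s<k}$. The holomorphic matrices
$H_1^{-1}H_g$ are simultaneously diagonalizable with eigenvalues $g(x_j)$,
and these are simple for $g=h$. Hence the $x_j$ and $m_j$ are holomorphic
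in $y$, and the integers $m_j$ are locally constant.

By Riemann's extension theorem, this bounded covering extends to a
holomorphic chain $T$, finite over $D$. By continuity its fibre is
$\sigma_y$ for all $y\in D$, so $T_z=S_z$ there. This property determines
$T$, so the local chains glue on $(B\times\C^N)\setminus M$.

\step{Step 2. Stokes' formula for forms closed near $M$.}
We claim that
\begin{equation}\label{stokes}
\pair{T}{d\eta}=\pair{\Gamma}{\eta}
\end{equation}
for every test form $\eta$ of degree $2n+1$ that is closed near $M$. The
difference of the two sides vanishes if $\eta$ is zero near $M$ or is the
differential of a test form. It is therefore a linear form on
$H^{2n+1}_c(M,\R)$. By (b) and Leray's spectral sequence for $\pi|_M$, this
group is $H^{2n}_c(B,R^1\pi_*\R)$.

Write $R^1\pi_*\R$ as a quotient of a direct sum of constant sheaves on
small balls, extended by zero. The functor $H^{2n}_c(B,\cdot)$ is right
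exact and commutes with direct sums. So the group is spanned by the classes
of forms $\eta=\pi^*\alpha\wedge\theta$. Here $\alpha$ is a test $2n$-form
on $B$, and $\theta$ is a test $1$-form on $\C^N$ that is closed near $M_z$
for $z\in\supp\alpha$. For such $\eta$ we get \eqref{stokes} by integrating
$\pair{S_z}{d\theta}=\pair{\Gamma_z}{\theta}$ against $\alpha$.

Now let $q:\C^{n+N}\to\R^{2n+1}$ be a real linear surjection, and let
$M^y$, $T^y$, $\Gamma^y$ be the fibre and slices over $y$. For almost every
$y$, the set $M^y$ is discrete and
$\Gamma^y=\sum_{x\in M^y}\mu(x)\delta_x$. Apply \eqref{stokes} to
$\eta=f\,q^*\alpha$, where $f$ runs through a countable family of cutoff
functions for a basis of balls, and $\alpha$ is a top-degree test form
supported off $q(M\cap\supp df)$. For almost every $y$ and each $x\in M^y$,
we obtain a test function $f$, equal to $1$ near $x$ and to $0$ near the
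rest of $M^y$, with
\begin{equation}\label{balance}
\pair{T^y}{df}=-\mu(x).
\end{equation}

\step{Step 3. The mass of $T$ is locally finite.}
Work near the fibre over $z=0$. Choose linear coordinates on $\C^{n+N}$,
any $n$ of which restrict to coordinates on $\C^n\times\{0\}$. Let
$p=(p',\zeta)$ consist of $n+1$ of them. Shrink $B$ and contract the factor
$\C^N$. Then there is a ball $B'$ such that the part of $M\cup\supp T$ over
$\overline{B'}$, for the map $p'$, is compact, and $p'$ maps the fibre over
$z=0$ into $B'$. Let $\nu$ be the number of sheets of $|T|$ for $p$. By
Wirtinger's formula it suffices to show, for each such $p$, that $\nu$ is
integrable on $B'\times\C$.

Take $q=(p',\im\zeta)$. For almost every $y=(a,t)\in B'\times\R$, the set
$M^y$ is finite, and $q^{-1}(y)$ avoids the singular points of $T$ and the
critical points of $p$ on $T$. Then $T^y$ consists of disjoint arcs with
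multiplicities, along which $\re\zeta$ is strictly monotone. Orient them
from left to right. They start and end in $M^y$. They are finite in number,
since $p$ has finite fibres on $\supp T$ over the complement of $p(M)$.

Fix a generic $a$. For almost every $t$, \emph{at most one arc starts at
each point of $M^y$}. Indeed, let $D$ be one of the countably many
components of $\C\setminus\zeta(M\cap\{p'=a\})$. Over $D$, the curve
$\supp T\cap\{p'=a\}$ is a finite branched covering. The discriminant of a
generic linear form on it is a nonzero bounded holomorphic function on $D$.
If two arcs start at $x$, then by (c) the point $\zeta(x)$ is a tip of some
$D$, and the discriminant tends to $0$ along the axis. By
Lemma~\ref{tips}(i), this happens only for a null set of $t$.

By \eqref{balance}, the multiplicity leaving $x$ differs from the sum of
those arriving by $\pm\mu(x)$. Since at most one arc leaves $x$, passing
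$x$ increases $\nu$ by at most $|\mu(x)|$. Hence
$\nu(a,s+it)\le\sum_x|\mu(x)|$ for all but finitely many $s$. The right
side is the mass of $\Gamma^y$, which is integrable in $y$. The left side
vanishes for large $|s|$. So $\nu$ is integrable.

\step{Step 4. The boundary.}
For every $q$ and almost every $y$, the slice $T^y$ now has locally finite
mass, and $R=\partial T^y+\Gamma^y$ is supported on the discrete set $M^y$.
Let $f$ be a test function vanishing on $M^y$. Multiply it by cutoffs at
scale $r$ around the points of $M^y$. The gradients stay bounded, while the
mass of $T^y$ on their supports tends to $0$ with $r$. Thus $R(f)=0$, so
$R$ is a sum of Dirac masses, and $R=0$ by \eqref{balance}. Integrating in
$y$ gives \eqref{stokes} for all test forms $f\,q^*dy$. These span the test
forms, so $\partial T=\Gamma$.
\end{proof}

\subsection{Stein neighbourhoods of curves with boundary.}

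A \emph{Stein compact} is a compact set with a basis of Stein
neighbourhoods. A compact set with a Stein neighbourhood is a Stein compact
as soon as each point outside it is omitted by some Stein neighbourhood. To
see this, take its holomorphic hull in a suitable finite intersection of
them.

\begin{prop}\label{stein}
Let $K=E\cup\gamma\cup C\subset Y$ be compact, where $E$ is compact of zero
area, $\gamma$ is compact of class $A_1$, and $C$ is a closed curve of
finite area in $Y\setminus\gamma$. If $K$ contains no compact curve, then
$K$ is a Stein compact.
\end{prop}

Results of this kind are due to Siu \cite{Siu}, Mihalache \cite{Mi} and
Dinh \cite{D3}. Poletsky \cite{Pol} and Forstneri\v c \cite{Fo} construct
Stein neighbourhoods by gluing plurisubharmonic functions, and the latter
combines this with Stolzenberg's theorem, as we do.

We use two classical facts about the polynomial hull $X=\widehat{K_0}$ of a
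compact set $K_0\subset\C^N$ \cite[Ch.~9 and~11]{AW}. First, no strictly
plurisubharmonic function has a local maximum on $X$ at a point outside
$K_0$ (Rossi). Second, let $f,h$ be polynomials, let $D$ be a domain
missing $f(K_0)$, and put $X_\zeta=X\cap f^{-1}(\zeta)$. Either all fibres
over $D$ are empty, or none is and
\[
v_k(\zeta)=\log\max_{x_1,\dots,x_k\in X_\zeta}\ \prod_{i<j}|h(x_i)-h(x_j)|
\]
is subharmonic on $D$. If the fibres over $D$ have bounded cardinality,
then $X\cap f^{-1}(D)$ is a curve, finitely branched over $D$ (Bishop,
Wermer).

The next lemma is Stolzenberg's theorem \cite{St}, which Alexander
\cite{Al} and Dinh \cite{D1} extended to nonsmooth sets. We prove the form
we need by their method.

\begin{lemm}\label{hull}
Let $A\subset\C^N$ be polynomially convex, let $\beta$ be compact of class
$A_1$, and let $X=\widehat{A\cup\beta}$. Then $X\setminus(A\cup\beta)$ is a
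curve.
\end{lemm}

\begin{proof}
Given $x\notin A\cup\beta$, choose a polynomial $f$ with $\re f<0$ on $A$
and $\re f(x)>0$. By (a), a small perturbation gives
$f(x)\notin f(\beta)$. Call a component of
$\{\re\zeta>0\}\setminus f(\beta)$ \emph{good} if the fibres of $X$ over it
have bounded cardinality. It suffices to show that all components are good.

Suppose not. Far to the right the fibres are empty. So, by (c), for a set
of heights of positive measure we find a tip $\xi$ with a bad component $D$
on its left and a good one $D'$ on its right. Keeping a set of such $\xi$
that does not have zero length, we may fix $D$, $D'$ and the cardinality
$m$ of $\beta_\xi=\beta\cap f^{-1}(\xi)$. Let $k$ be the number of sheets
over $D'$.

Let $h$ be linear, and let $\zeta=\xi+\epsilon$ be an unbranched value,
with $\epsilon>0$ small. Put
$g=\prod_{x\in\beta_\xi\cup X_\zeta}(h-h(x))$. By (c) we have
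$|g|\le c\,|f-\zeta|$ on $A\cup\beta$, with $c$ independent of $\epsilon$.
The quotient $g/(f-\zeta)$ is holomorphic near $X\setminus X_\zeta$ and on
the sheets through $X_\zeta$. Applying Rossi's principle to
$|g/(f-\zeta)|+\delta|w|^2$ and letting $\delta\to0$, we extend the
inequality to $X$. In particular $|g|\le c\epsilon$ on $X_\xi$. Letting
$\epsilon\to0$ shows that $h(X_\xi)$ has at most $k+m$ points.

Since $X$ is compact, $v_{k+m+1}$ tends to $-\infty$ at $\xi$. By
Lemma~\ref{tips}(ii) it is identically $-\infty$ on $D$, for every linear
$h$. So $D$ is good, a contradiction.
\end{proof}

Consider balls $B$ with a given centre, in a chart or in an embedded Stein
open set. By Sard's theorem and the coarea inequality, for almost every
radius $\gamma\cap\partial B$ is finite, $C\cap\partial B$ is smooth of
finite length, and $E\cap\partial B$ has zero length. We then call $B$
\emph{regular}.

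\begin{lemm}\label{local}
Let $Q\subset K$ be compact and contained in a Stein open set $W$. Let
$A\subset W$ be an $\mathcal O(W)$-convex compact set, possibly empty. Then
$A\cup Q$ is a Stein compact.
\end{lemm}

\begin{proof}
Embed $W$ in $\C^N$ and take a regular ball $B\supset A\cup Q$. The set
$\beta=(\gamma\cap\overline B)\cup(C\cap\partial B)$ is of class $A_1$. The
hull $X=\widehat{A\cup\beta}$ contains $C\cap B$, so $Q\subset X\cup E$.

If $x\notin X\cup Q$, choose a polynomial with $|f(x)|>\max_X|f|$. By (a)
we may perturb it so that $f(x)\notin f(Q\cap E)$. Then $\{f\ne f(x)\}$ is
a Stein neighbourhood of $X\cup Q$ omitting $x$. So $X\cup Q$ is a Stein
compact.

If $x\in X\setminus(A\cup Q)$, then $X$ is $\HH^3$-null near $x$ by
Lemma~\ref{hull}. By (a), there are a hyperplane $H$ through $x$ and a
small ball $b$ about $x$ such that $\overline b$ misses $A\cup Q$ and
$H\cap\partial b$ misses $X$. Take a Stein neighbourhood of $X\cup Q$ that
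misses $H\cap\partial b$. Its intersection with $H\cap b$ is a closed
hypersurface in it. Removing this hypersurface leaves a Stein neighbourhood
of $A\cup Q$ omitting $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stein}]
By Lemma~\ref{local}, one Stein neighbourhood suffices. Suppose there is
none. By Zorn's lemma there is a minimal compact set $Q\subset K$ without a
Stein neighbourhood, and $Q\neq\emptyset$.

Assume first that $Q\cap B\subset\widehat{Q\cap\partial B}$ for every ball
$B$ relatively compact in a coordinate ball. For regular $B$, apply
Lemma~\ref{hull} to $\beta=(\gamma\cup C)\cap\partial B$ and
$A=E\cap\partial B$, which is polynomially convex because it has zero
length. We find that $Q\cap B$ lies in a curve $X$. By our assumption, no
holomorphic function has a strict local maximum modulus on $Q$. So $Q$ has
no isolated point. It is also open in the regular part of $X$: otherwise,
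in a local coordinate $\zeta$ on $X$, the function $1/(\zeta-\zeta_0)$
would peak on $Q$ for a suitable $\zeta_0\notin Q$. Thus $Q\cap B$ is a
union of components of $X$, and $Q$ is a compact curve. This is excluded.

Hence there are a ball $B$, relatively compact in a coordinate ball $B^+$,
and a polynomial $P$ with $|P|<1$ on $Q\cap\partial B$ and $|P|>2$
somewhere on $Q\cap B$. Put $A=\overline B\cap\{|P|\le1\}$. By minimality
and Lemma~\ref{local}, the sets $Q\setminus(B\cap\{|P|>2\})$ and
$A\cup(Q\cap\overline B)$ are Stein compacts. Choose in turn Stein
neighbourhoods $W_0$ and $W_1\Subset B^+$ of them with
\[
\overline{W_0}\cap\partial B\subset\{|P|<1\},\qquad
\overline{W_1}\cap\{|P|=2\}\subset W_0,\qquad
\overline{W_1}\cap\{|P|\ge2\}\subset B .
\]
Let $\phi_0,\phi_1\ge0$ be strictly plurisubharmonic exhaustions of
$W_0,W_1$. For large $t$, the function $\phi=\phi_1+t(|P|^2-2)$ is negative
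on $A$ and exceeds $\phi_0$ on $W_1\cap\{|P|=2\}$. Define
\[
\Phi=\begin{cases}
\phi_0&\text{on }W_0\setminus(B\cap\{|P|>1\}),\\
\max(\phi_0,\phi)&\text{on }W_0\cap W_1\cap B\cap\{1<|P|<2\},\\
\phi&\text{on }W_1\cap\{|P|\ge2\},
\end{cases}
\]
and let $W\supset Q$ be the union of the three sets. Near its points on
$\partial B$ or on $B\cap\{|P|=1\}$, the pair $(W,\Phi)$ coincides with
$(W_0,\phi_0)$. Near its points on $B\cap\{|P|=2\}$, it coincides with
$(W_1,\phi)$. So $W$ is open and $\Phi$ is continuous and strictly
plurisubharmonic. Its sublevel sets are compact, because those of $\phi_0$
and $\phi$ are. By the solution of the Levi problem \cite{N}, $W$ is Stein,
a contradiction.
\end{proof}

\section{The boundary problem in product manifolds.}

\subsection{Main theorem.}

\begin{defi}
The manifold $Y$ is \emph{disk-convex} if for each compact $L\subset Y$
there is a compact $L'\supset L$ containing the image of every holomorphic
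map from a connected compact bordered Riemann surface that sends the
(nonempty) boundary into $L$. A subset of $U$ is \emph{thin} if it lies in
a countable union of locally closed analytic sets of dimension less than
$n$. Otherwise it is \emph{$(n-1)$-generic}.
\end{defi}

\begin{theo}[Sarkis {\cite[Th\'eor\`eme 3.2]{S}}]\label{main}
Let $Y$ be a disk-convex K\"ahler manifold, and let $\Gamma$ be as in
\S2.1. The following are equivalent.
\begin{enumerate}
\item There is a filling at each point of an $(n-1)$-generic subset of $U$.
\item There is a solution over some nonempty open subset of $U$.
\item There is a closed set $G\subset U$ with $\HH^{2n-1}(G)=0$ such that
each point of $U\setminus G$ has a neighbourhood over which there is a
solution.
\item There is a solution over $U\setminus F$ for some closed set $F$ of
measure zero.
\end{enumerate}
Moreover, if they hold, there is a filling at every point of $U$, and $G$
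can be taken thin.
\end{theo}

Let $\Omega$ be the K\"ahler form. It enters only through the next lemma.

\begin{lemm}\label{form}
Let $z_0\in U$. There are a Stein neighbourhood $W$ of $M_{z_0}$, a number
$\epsilon>0$, a smooth proper strictly plurisubharmonic function
$u:W\to(-\infty,\epsilon)$, bounded below and negative on $M_{z_0}$, and a
smooth closed $(1,1)$-form $\Theta$ on $Y$ that vanishes on the compact set
$L=\{u\le0\}$ and is positive definite off $L$.
\end{lemm}

\begin{proof}
By (b) and Proposition~\ref{stein}, $\Omega$ is exact on some Stein
neighbourhood $W_0$ of $M_{z_0}$, so $\Omega=dd^cu_0$ there. Take a
neighbourhood $W_1\Subset W_0$ of $M_{z_0}$ and $\chi\in C_c^\infty(W_1)$
equal to $1$ on $M_{z_0}$. For small $\epsilon$, the function
$v=u_0+4\epsilon\chi$ is plurisubharmonic.

By Bremermann's theorem \cite{Br}, which passes to Stein manifolds by a
holomorphic retraction, $v$ is a uniform limit on $\overline{W_1}$ of
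functions $\frac1k\max_j\log|f_j|$ with $f_j\in\mathcal O(W_0)$. For a unit
vector $a$ put $h_a=\frac1k\log|\sum a_jf_j|$. Choose a close
approximation, then raise the $f_j$ to a high power and multiply $k$
accordingly. We obtain
\[
h_a\le v+\epsilon,\qquad \int h_a\,da\ge v-\epsilon
\qquad\text{on }\overline{W_1},
\]
where $da$ is the invariant probability measure on the sphere. By (a),
$h_a$ is finite on $M_{z_0}$ for almost every $a$.

Some finite convex combination $h$ of these $h_a$ satisfies
$h>u_0+2\epsilon$ on $M_{z_0}$. Otherwise the Hahn--Banach theorem gives a
probability measure $\sigma$ on $M_{z_0}$ with
$\int h_a\,d\sigma\le\int(u_0+2\epsilon)\,d\sigma$ for all these $a$.
Averaging in $a$ contradicts $\int h_a\,da\ge u_0+3\epsilon$.

Put $u=u_0-h+2\epsilon$. Then $u<0$ on $M_{z_0}$ and $u\ge\epsilon$ on
$\partial W_1$. On $W=W_1\cap\{u<\epsilon\}$ the function $h$ is
pluriharmonic, so $dd^cu=\Omega$. The sets $\{u\le b\}$ with $b<\epsilon$
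are compact in $W$, so $W$ is Stein. Take a smooth convex function $\kappa$
with $\kappa'=0$ on $(-\infty,0]$, $\kappa'>0$ on $(0,\infty)$, and
$\kappa'=1$ on $[\epsilon/2,\infty)$. Set $\Theta=dd^c\kappa(u)$ on $W$ and
$\Theta=\Omega$ elsewhere.
\end{proof}

Given $z_0$, fix these data and a coordinate ball $B_0\ni z_0$ such that
$u<0$ on $M_z$ for $z\in B_0$. For a filling $S$ at a point of $B_0$, put
\[
\lambda(S)=\pair{|S|}{\Theta}.
\]
A filling $S$ at $z$ is \emph{reduced} if $M_z\cup\supp S$ contains no
compact curve.

\begin{lemm}\label{reduce}
If $S$ is a filling at $z\in B_0$, there is a reduced filling $S'$ at $z$
with $\lambda(S')\le\lambda(S)$.
\end{lemm}

\begin{proof}
Let $C\subset M_z\cup\supp S$ be an irreducible compact curve. The
components $C_i$ of $C\setminus M_z$ are components of $S$, with
multiplicities $m_i$. Since $W$ is Stein, $C$ is not contained in $L$. Only
finitely many components of $S$ leave $L$. So there are finitely many such
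curves $C$. For each of them, the sum
\[
\sum_i|m_i-t|\int_{C_i}\Theta
\]
has finitely many nonzero weights, and at least one. As a function of $t$
it is minimal at some $t=m_{i_0}$. Replacing $S$ by $S-m_{i_0}[C]$ removes
$C_{i_0}$ from the support, adds nothing to it, and does not increase
$\lambda$. Do this for each $C$.
\end{proof}

\implication{$(1)\Rightarrow(2)$: Countably many Stein open sets.}

\begin{lemm}\label{thin}
There is a thin set $\Sigma\subset U$ with the following property. If
$z\notin\Sigma$ and $S$ is a reduced filling at $z$, there is a solution
$T$ near $z$ such that every $T_{z'}$ is a filling and $|T|_z=|S|$.
\end{lemm}

\begin{proof}
Fix a countable basis of $Y$. For each finite union of basic sets that lies
in a Stein open set, choose one such Stein open set. We get a countable
family, and every Stein compact lies in one of its members. Consider the
countably many pairs $(B,W')$, where $W'$ is in this family, $B$ is in a
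countable basis of coordinate balls of $U$, and $M_z\subset W'$ for all
$z\in B$.

If some moment of $(B,W')$ is not identically zero, put the zero set of one
such moment in $\Sigma$. Otherwise let $T$ be the solution given by
Proposition~\ref{param}, and put in $\Sigma$ the points $z$ for which
$T_z^+$ and $T_z^-$, the intersections of $T^\pm$ with the fibre, share a
component. These points form a thin set, since over them the analytic set
$(\supp T^+\cap\supp T^-)\setminus M$, of dimension at most $n$, has fibres
of positive dimension.

Now let $z$ and $S$ be as in the statement. By Theorem~\ref{HS}, $S$ is a
holomorphic chain off $\supp\Gamma_z$. So Proposition~\ref{stein} applies
to $M_z\cup\supp S$, and this set lies in $W'$ for some pair $(B,W')$ with
$z\in B$. All moments of the pair vanish at $z$. Since $z\notin\Sigma$,
they vanish identically. The corresponding solution has $T_z=S$ by
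uniqueness, and $|T|_z=|S|$ because $z\notin\Sigma$.
\end{proof}

A generic set has a point outside $\Sigma$. So Lemmas~\ref{reduce}
and~\ref{thin} show that (1) implies (2). They also show that there is a
filling at every point of some nonempty open set.

\implication{$(1)\Rightarrow(3)$: Conservation of area.}

Fix $z_0$ and the data attached to it. Let $Z_c$ be the set of $z\in B_0$
at which there is a filling with $\lambda\le c$.

\begin{lemm}\label{open}
Every point of $Z_c\setminus\Sigma$ is interior to $Z_c$.
\end{lemm}

\begin{proof}
At such a point $z$, take a reduced filling $S$ with $\lambda(S)\le c$. Let
$T$ be given by Lemma~\ref{thin}, over a ball in $B_0$. The chain $|T|$ is
closed off $M$, and $\Theta$ is closed and vanishes near $M$. So
$\pi_*(|T|\wedge\Theta)$ is a closed current of degree zero, that is, a
constant. It is represented by the function
$z'\mapsto\pair{|T|_{z'}}{\Theta}$, which is continuous because proper
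intersections vary continuously \cite[\S12]{Ch}. Hence
\[
\lambda(T_{z'})\le\pair{|T|_{z'}}{\Theta}=\pair{|T|_z}{\Theta}
=\lambda(S)\le c.\qedhere
\]
\end{proof}

\begin{lemm}\label{closed}
The set $Z_c$ is closed in $B_0$.
\end{lemm}

\begin{proof}
Let $z_k\to z\in B_0$, and let $S_k$ be fillings at $z_k$ with
$\lambda(S_k)\le c$. Discard the components that are compact curves
disjoint from $M_{z_k}$. Exhaust the normalizations of the others by
bordered surfaces. Disk-convexity then places all the $S_k$ in one compact
set $L'$. Since $\Theta$ is positive definite off $L$, Theorem~\ref{HS}
applies to $S_k^\pm$ there. A subsequence of $S_k$ converges on
$Y\setminus L$ to a chain $S_\infty$ with
$\pair{|S_\infty|}{\Theta}\le c$.

Let $S''$ be the part of $S_\infty$ outside $\{u<b\}$, for a generic
$b\in(0,\epsilon)$. Its boundary is a finite sum of smooth loops in
$\{u=b\}$. Let $\chi\in C_c^\infty(W)$ equal $1$ near $\{u\le b\}$. For a
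holomorphic $1$-form $\psi$ on $W$, the continuity of the moments gives
\[
\pair{\Gamma_z}{\psi}=\lim_k\pair{\Gamma_{z_k}}{\psi}
=\lim_k\pair{S_k}{d\chi\wedge\psi}
=\pair{S''}{d\chi\wedge\psi}=\pair{\partial S''}{\psi}.
\]
By Theorem~\ref{dinh}, $\Gamma_z-\partial S''=\partial S'$ for a chain $S'$
with compact support in $W$. By the maximum principle, $S'$ lies in
$\{u\le b\}$. By Theorem~\ref{HS}, $S=S'+S''$ is a filling at $z$. Off $L$,
the holomorphic chain $S-S_\infty$ is supported in $\{0<u\le b\}$. It is
zero, since otherwise $u$ would attain a maximum on it. Therefore
$\lambda(S)\le c$.
\end{proof}

Let $V$ be the interior of the set of points at which there is a filling.
We have seen that (1) makes $V$ nonempty. Let $z_0\in\overline V$. Then
$B_0$ contains a point of $V\setminus\Sigma$, so some $Z_c$ has nonempty
interior by Lemma~\ref{open}. By Lemmas~\ref{open} and~\ref{closed}, the
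boundary of $Z_c$ in $B_0$ lies in $\Sigma$. It is thus a closed
$\HH^{2n-1}$-null set, which cannot disconnect $B_0$. Hence $Z_c=B_0$ and
$z_0\in V$. Since $U$ is connected, $V=U$.

By Lemmas~\ref{reduce} and~\ref{thin}, there is now a solution near every
point outside $\Sigma$. The set $G$ of points near which there is no
solution is closed and contained in $\Sigma$. This proves (3) and the last
assertion of the theorem.

\implication{$(3)\Rightarrow(4)\Rightarrow(2)\Rightarrow(1)$.}
Cover $U\setminus G$ by a sequence of small balls $B_i$ over which there
are solutions. The open sets $B_i\setminus\bigcup_{j<i}\overline{B_j}$ are
disjoint, and their union has full measure. This gives (4), which contains
(2). Finally, almost every slice of a solution is a filling
\cite[4.3]{Fe}, and a set of positive measure is not thin. This completes
the proof of Theorem~\ref{main}.\qed

\subsection{The hypothesis on the fibres.}\label{example}

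The statement in \cite{S} mentions the class $A_1$ for the supports of the
slices. Its proof uses that class for the whole fibres $M_z$, for instance
in Lemme~3.8. Hypothesis (H) keeps the first condition and weakens the
second to $\HH^2(M_z)=0$. Some condition on the fibres is indispensable.

\medskip\noindent\textbf{Example.}
Let $U=\C$ and $Y=\PP^1\times\PP^1$. Let $\gamma\subset\C\times\PP^1$ be
the graph of a smooth, nowhere analytic function $f:\R\to\R$, and let
$\Gamma=[\gamma\times\PP^1]$. This cycle is maximally complex and all its
slices are zero, so (1) holds.

Suppose there were a solution near a real point. Slicing it along the last
factor gives a curve whose closure contains an arc of
$\gamma\subset\R^2$. Off $\R^2$, take the union of this curve with its
complex conjugate. By Alexander's reflection theorem \cite{Al2}, the
closure of a conjugation-invariant curve in the complement of $\R^2$ is
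again a curve. So $f$ would be analytic on some interval. Hence $G$ must
contain $\R$, and (3) fails.

\end{document}
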